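\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}}

\begin{document}
\title{The Kernelization Complexity of Independent Set\\ when Excluding an Induced Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Alekseev, \IS{} is NP-hard on $H$-free graphs whenever some component of $H$ is neither a path nor a subdivided claw.
Bonnet, Bousquet, Charbit, Thomass\'e, and Watrigant began to classify the graphs $H$ for which the problem has a polynomial kernel, parameterized by the solution size.

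We determine the answer for every graph $H$ covered by Alekseev's theorem, with the single exception of the five-vertex cricket.
A polynomial kernel exists if $H$ is the dart, or an induced subgraph of a complete graph from which two incident edges have been removed.
In all other cases there is none, unless \collapse.
In particular, we rule out polynomial kernels on gem-free, butterfly-free, and $K_{1,1,3}$-free graphs, where the problem is fixed-parameter tractable.
The kernel for dart-free graphs rests on a compression of graphs with few claw centers.
\end{abstract}

\section{Introduction}

\IS{} asks whether a graph $G$ has $k$ pairwise non-adjacent vertices.
The problem is NP-hard, and W[1]-hard when parameterized by $k$.
A standard way to look for easier cases is to assume that $G$ is \emph{$H$-free}, that is, has no induced subgraph isomorphic to a fixed graph $H$.
Let $\Sc$ be the family of graphs in which every component is a path or a subdivided claw.

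\begin{theorem}[\cite{alekseev}]\label{thm:alekseev}
For every $H\notin\Sc$, \IS{} is NP-hard on $H$-free graphs.
\end{theorem}

For $H\in\Sc$, the problem is solvable in quasi-polynomial time~\cite{gartland} and is expected to be solvable in polynomial time; see~\cite{chudnovsky} for recent progress.
We study the NP-hard side, and ask when an instance can be reduced efficiently to an equivalent one of size polynomial in $k$.
For complete graphs $H$, Ramsey's theorem gives such a \emph{polynomial kernel}.
Bonnet et al.~\cite{bbctw} initiated the classification for general $H$ and completed it for graphs on four vertices.

Write $A+B$ for the disjoint union of two graphs, and $A\vee B$ for their \emph{join}, which has in addition all edges between $A$ and $B$.
The following graphs will matter.
\begin{itemize}
\item $\Lambda_r:=K_r\vee(K_2+K_1)$, which is $K_{r+3}$ without two incident edges;
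\item the \emph{dart} $K_1\vee(P_3+K_1)$ and the \emph{cricket} $K_1\vee(K_2+2K_1)$;
\item the \emph{gem} $K_1\vee P_4$, the \emph{butterfly} $K_1\vee 2K_2$, and $K_{1,1,3}=K_2\vee 3K_1$.
\end{itemize}

\subsection*{Contribution 1: A classification up to one graph}

\begin{theorem}\label{thm:main}
Let $H\notin\Sc$ be a graph other than the cricket.
If $H$ is the dart or an induced subgraph of some $\Lambda_r$, then \IS{} has a polynomial kernel on $H$-free graphs.
Otherwise it has none, unless \collapse.
\end{theorem}

Table~\ref{tab:main} lists the individual cases, and Section~\ref{sec:main} shows that they are exhaustive.
We do not know the answer for the cricket.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|l|l|l|}
\hline
The graph $H\notin\Sc$ \dots & Previously & Polynomial kernel & Reference\\
\hline\hline
is contained in $\Lambda_r$ & polynomial Turing kernel & yes & Thm.~\ref{thm:lambda}\\
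is the dart & randomized FPT & yes & Thm.~\ref{thm:dart}\\
\hline
is the cricket & randomized FPT & open & \\
\hline
contains the gem & FPT for the gem & no & Thm.~\ref{thm:gem}\\
contains the butterfly & FPT for the butterfly & no & Thm.~\ref{thm:butterfly}\\
contains $K_{1,1,3}$ & FPT for $K_{1,1,3}$ & no & Thm.~\ref{thm:ring}\\
contains $K_{1,4}$ or $C_4$ & W[1]-hard & no & \cite{bbctw}, Thms.~\ref{thm:ring},~\ref{thm:c4}\\
has an anticomponent outside $\Sc$ & no polynomial kernel & no & \cite{bbctw}, Lem.~\ref{lem:join}\\
\hline
\end{tabular}
\caption{Polynomial kernels for \IS{} on $H$-free graphs.
Containment refers to induced subgraphs, and an anticomponent is a component of the complement, viewed as an induced subgraph of $H$.
The second column is from~\cite{bbctw,bbtw}. Negative entries hold unless \collapse.}
\label{tab:main}
\end{table}

\paragraph{Known entries.}
Bonnet et al.~\cite{bbctw} gave a polynomial kernel when $H$ is a complete graph minus an edge.
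For $H=\Lambda_r$ they gave a polynomial Turing kernel, which may query many small instances.
They obtained lower bounds by taking the join of many instances, which works when some anticomponent of $H$ is itself an NP-hard case.
They also proved W[1]-hardness for $H=C_4$ and $H=K_{1,4}$.
We include short proofs for these two graphs, so that all our lower bounds rest on the same assumption.

\paragraph{New entries.}
The anticomponents of the gem, the butterfly, and $K_{1,1,3}$ lie in $\Sc$, so the join argument does not apply to them.
We give a separate composition for each.
For the gem, we synchronize a choice among $t$ instances one bit at a time, using $\Oof(\log t)$ cliques.
On the positive side, we replace the Turing kernel for $\Lambda_r$ by an ordinary kernel with $\Oof(k^{r+2})$ vertices, and we give a polynomial kernel for the dart.

\subsection*{Contribution 2: Graphs with few claw centers}

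\IS{} is solvable in polynomial time on claw-free graphs~\cite{minty,sbihi}.
A claw-free part of a larger graph is harder to dispose of, since it may be attached to the rest in many places, and all of these attachments must be preserved at once.
We show that it can be shrunk to polynomial size if none of its vertices is the center of a claw in the whole graph, and its vertices have few different neighborhoods in the rest (Lemma~\ref{lem:compress}).
This is the main step of the kernel for dart-free graphs.
It also makes fixed-parameter tractability on these graphs deterministic.

\subsection*{Related work}

\paragraph{Connections to irrelevant vertices.}
Dreier, M\"ahlmann, and Siebertz~\cite[Lemma~2]{dms} show that a vertex may be deleted from a large clique if every outside vertex is adjacent to few or to all of its vertices.
Both of our kernels use this rule, which we extend from cliques to complete multipartite sets in Lemma~\ref{lem:delete}.
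The compositions in Section~\ref{sec:rings} arrange cliques in cycles and link them by half-graphs, as in the W[1]-hardness proof of~\cite{bbctw}.

\paragraph{Connections to claw-free graphs.}
We use Minty's~\cite{minty} analysis of a claw-free graph relative to an independent set.
Claim~\ref{cl:color} is his lemma on regular vertices, and Claim~\ref{cl:free} is close to the description of free components by Nobili and Sassano~\cite{nobili}.
Lemma~\ref{lem:friendly} is a variant of a step in the recognition of dart-free perfect graphs by Chv\'atal et al.~\cite{cfsz}.
We prove all three in the form we need.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, $N(v)$ for the open neighborhood of $v$, and $\alpha(G)$ for the independence number of $G$.
Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.
A graph is \emph{anticonnected} if its complement is connected.
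A \emph{claw center} is a vertex with three pairwise non-adjacent neighbors.
If $V(G)$ is partitioned into $k$ cliques, then an independent set of size $k$ has one vertex in each of them, and we call it a \emph{transversal}.

A \emph{polynomial kernel} maps $(G,k)$ in polynomial time to an equivalent instance of size $k^{\Oof(1)}$.
Our kernels either find an independent set of size $k$, in which case they return a trivial positive instance, or return an induced subgraph of $G$.
We assume $k\ge2$ throughout.
Our lower bounds use cross-composition.

\begin{theorem}[\cite{bjk}]\label{thm:compose}
Let $L$ be an NP-hard language and $Q$ a parameterized problem.
Suppose that $t$ instances of $L$ of size at most $s$, all in one class of a polynomial equivalence relation, can be turned in polynomial time into one instance of $Q$ with parameter $(s+\log t)^{\Oof(1)}$ that is positive if and only if at least one of them is.
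Then $Q$ has no polynomial kernel, unless \collapse.
\end{theorem}

We only use the equivalence relation to assume that the inputs agree in their numbers of variables and clauses, or in their numbers of vertices and edges and their solution size.
In \textsc{3-SAT}, every clause has three literals on distinct variables.

\begin{lemma}[\cite{bbctw}]\label{lem:join}
If $H$ is anticonnected and $H\notin\Sc$, then \IS{} has no polynomial kernel on $H$-free graphs, unless \collapse.
\end{lemma}
\begin{proof}
The join of $H$-free graphs is $H$-free, and its independence number is the largest of theirs. Apply Theorems~\ref{thm:alekseev} and~\ref{thm:compose}.
\end{proof}

\section{Kernel lower bound for gem-free graphs}

In this section, we build a graph in which all cliques of a partition must agree on one of $t$ formulas, although every neighborhood is $P_4$-free.

\begin{theorem}\label{thm:gem}
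\IS{} has no polynomial kernel on gem-free graphs, unless \collapse.
\end{theorem}
\begin{proof}
Consider $t$ instances of \textsc{3-SAT}, each with variables $x_1,\dots,x_n$ and $m$ clauses.
After repeating some of them, we may write them as $\varphi_z$ for $z\in\{0,1\}^h$, where $1\le h=\Oof(1+\log t)$.
The graph $G$ consists of the following $k:=2h+n+m$ disjoint cliques.
Each clique has a \emph{side} $0$ or $1$, and each vertex has a binary string as its \emph{label}.
\begin{itemize}
\item For $j\in[h]$ and $\sigma\in\{0,1\}$, the \emph{selector} $S_j^\sigma$ is on side $\sigma$. It has one vertex for each label in $\{0,1\}^j$.
\item For $a\in[n]$, the clique $X_a$ is on side $0$. It has a vertex $(z,b)$ with label $z$ for all $z\in\{0,1\}^h$ and $b\in\{0,1\}$.
\item For $c\in[m]$, the clique $C_c$ is on side $1$. It has a vertex $(z,\lambda)$ with label $z$ for every $z$ and every literal $\lambda$ in the $c$-th clause of $\varphi_z$.
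\end{itemize}
The \emph{length} of a clique is the length of its labels.
We add two kinds of edges, both between opposite sides.
\begin{enumerate}
\item Join $u\in S_j^\sigma$ to every vertex on side $1-\sigma$ whose label has length at least $j$, agrees with that of $u$ in the first $j-1$ bits, and differs from it in bit $j$.
\item Join $(z,b)\in X_a$ to $(z,\lambda)\in C_c$ if $\lambda$ is the literal of $x_a$ that is false for $x_a=b$.
\end{enumerate}

\begin{claim}
$G$ has a transversal if and only if some $\varphi_z$ is satisfiable.
\end{claim}
\begin{proof}
Given a satisfying assignment of $\varphi_z$, choose the prefixes of $z$ in the selectors.
Among the vertices with label $z$, choose the value of $x_a$ in each $X_a$ and a true literal in each $C_c$.
This is a transversal.

Conversely, fix a transversal.
We show by induction on $j$ that all its labels of length at least $j$ have the same first $j$ bits.
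Suppose that they have the same first $j-1$ bits.
The chosen vertex of $S_j^0$ is not adjacent to any chosen vertex on side $1$.
Hence all of these whose label is long enough agree with it in bit $j$.
This includes the chosen vertex of $S_j^1$, and repeating the argument with that vertex gives the same for side $0$.

Thus the chosen vertices in all $X_a$ and $C_c$ have a common label $z$.
By the edges of the second kind, the chosen bits make all chosen literals true, so they satisfy $\varphi_z$.
\end{proof}

\begin{claim}
$G$ is gem-free.
\end{claim}
\begin{proof}
Let $w$ be a vertex of one of the $k$ cliques, say $Q$. We show that $G[N(w)]$ is $P_4$-free.
The set $N(w)$ consists of $Q\setminus\{w\}$ and the sets $B(Q'):=N(w)\cap Q'$, for the cliques $Q'$ on the other side.
The latter sets are pairwise anticomplete.

Suppose that $Q'$ is a selector whose length $j$ is at most that of $Q$.
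Then $B(Q')$ is a single vertex, and its neighbors in $Q$ are the vertices whose label has the same first $j$ bits as that of $w$.
In every other case, either $Q$ is a selector that is not longer than $Q'$, or neither clique is a selector.
Then each vertex of $Q'$ has at most one neighbor in $Q$, and for the vertices of $B(Q')$ this neighbor is $w$.

Consequently, the vertices of each $B(Q')$ have the same closed neighborhood in $G[N(w)]$, and the neighborhoods in $Q$ of all vertices in $N(w)\setminus Q$ form a chain under inclusion.
By the first fact, an induced $P_4$ in $G[N(w)]$ has at most one vertex in each $B(Q')$.
Its vertices outside $Q$ are therefore independent, while those in $Q$ form a clique.
This forces its two middle vertices to lie in $Q$ and its two ends to lie outside.
The ends then have incomparable neighborhoods in $Q$, a contradiction.
\end{proof}

The graph $G$ can be built in polynomial time, so Theorem~\ref{thm:compose} applies to $(G,k)$.
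\end{proof}

\section{Kernel lower bound for butterfly-free graphs}

Here we use one triangle-free graph that contains a subdivision of every input.
A complete multipartite graph selects the subdivision.

\begin{theorem}\label{thm:butterfly}
\IS{} has no polynomial kernel on butterfly-free graphs, unless \collapse.
\end{theorem}
\begin{proof}
Let $(G_1,k),\dots,(G_t,k)$ be instances of \IS{}, each with vertex set $[n]$ and $m$ edges, where $k\le n$.
Obtain $W$ from the complete graph on $[n]$ by subdividing each edge twice.
Let $D_i$ be the set of subdivision vertices that belong to non-edges of $G_i$.
Then $|D_i|=n(n-1)-2m$, and $W-D_i$ is $G_i$ with each edge subdivided twice.
Subdividing an edge twice raises the independence number by one~\cite{poljak}, so $\alpha(W-D_i)=\alpha(G_i)+m$.

To construct $G$, add to $W$ independent sets $X_i=\{x_{i,w}:w\in D_i\}$ for $i\in[t]$.
Make these sets pairwise complete, and join $x_{i,w}$ to $w$.
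An independent set of $G$ meets at most one $X_i$.
In $G[V(W)\cup X_i]$ the vertices of $X_i$ have degree one and distinct neighbors, so some maximum independent set of this graph contains all of them. Therefore
\[
\alpha(G)=\max_i\bigl(|D_i|+\alpha(W-D_i)\bigr)=n(n-1)-m+\max_i\alpha(G_i).
\]
We output $(G,\,n(n-1)-m+k)$.

It remains to check that no neighborhood in $G$ contains an induced $2K_2$. Let $X=\bigcup_iX_i$.
The neighborhood of $w\in V(W)$ consists of an independent set in $W$ and a clique in $X$, which are anticomplete. It contains no induced $2K_2$.
The neighborhood of $x\in X$ has only one vertex outside $X$.
An induced $2K_2$ in it would thus contain an edge within $X$ and a further vertex of $X$.
But every vertex of $X$ is adjacent to an end of every edge within $X$.
Hence $G$ is butterfly-free, and Theorem~\ref{thm:compose} applies.
\end{proof}

\section{Kernel lower bounds from cycles of half-graphs}\label{sec:rings}

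Suppose that the vertices of a clique $Q$ and of a clique $Q'$ carry values from a linear order.
To \emph{link} $Q$ to $Q'$ means to join $u\in Q$ to $w\in Q'$ whenever $u$ has a larger value than $w$.
The value of a transversal cannot decrease along a link, so it is constant along a cycle of links.

\begin{theorem}\label{thm:ring}
\IS{} has no polynomial kernel on graphs that are both $K_{1,4}$-free and $K_{1,1,3}$-free, unless \collapse.
\end{theorem}
\begin{proof}
Let $\varphi_1,\dots,\varphi_t$ be instances of \textsc{3-SAT}, each with variables $x_1,\dots,x_n$ and $m$ clauses.
Arrange the following $k:=2mn+m+4$ cliques in a cycle, in this order:
\begin{itemize}
\item for each $a\in[n]$, a \emph{run} $X_{a,1},\dots,X_{a,2m}$ of copies of $[t]\times\{0,1\}$;
\item two copies of $[t]$;
\item for each $c\in[m]$, a clique $C_c$ with a vertex $(i,\lambda)$ for every $i\in[t]$ and every literal $\lambda$ in the $c$-th clause of $\varphi_i$;
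\item two more copies of $[t]$.
\end{itemize}
Every vertex thus has an \emph{index} $i\in[t]$.
Link each clique to the next one.
Within a run, compare the pairs $(i,b)$ lexicographically. In all other links, compare only the indices.
Finally, add \emph{cross edges}: join $(i,x_a)\in C_c$ to $(i,0)\in X_{a,c}$, and join $(i,\neg x_a)\in C_c$ to $(i,1)\in X_{a,m+c}$.
Call the resulting graph $G$.

\begin{claim}
$G$ has a transversal if and only if some $\varphi_i$ is satisfiable.
\end{claim}
\begin{proof}
Given a satisfying assignment of $\varphi_i$, use index $i$ everywhere, the value of $x_a$ throughout its run, and a true literal in each clause.
This is a transversal.

Conversely, all vertices of a transversal have the same index $i$, and their bits do not decrease along a run.
Assign to $x_a$ the bit chosen in $X_{a,m}$.
If $(i,x_a)$ is chosen in $C_c$, then the bit in $X_{a,c}$ is $1$, so $x_a$ is true.
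If $(i,\neg x_a)$ is chosen, then the bit in $X_{a,m+c}$ is $0$, so $x_a$ is false.
Hence $\varphi_i$ is satisfied.
\end{proof}

\begin{claim}
$G$ is $K_{1,4}$-free and $K_{1,1,3}$-free.
\end{claim}
\begin{proof}
Order each clique of a run lexicographically, and each other clique by index, breaking ties arbitrarily.
Let $z$ lie in the clique $Q$.
The neighbors of $z$ in the next clique are complete to $\{z'\in Q:z'\ge z\}$.
Its neighbors in the previous clique are complete to $\{z'\in Q:z'\le z\}$.
Apart from cross edges, $N(z)$ is therefore covered by two cliques, so every induced claw uses a cross edge.

The cross edges form a matching. Hence $N(z)$ is covered by three cliques, which excludes $K_{1,4}$.
Moreover, cross edges join cliques at distance at least three on the cycle, so none of them lies in a triangle.
As $K_{1,1,3}$ contains an induced claw and all its edges lie in triangles, it is excluded as well.
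\end{proof}

The theorem now follows from Theorem~\ref{thm:compose}.
\end{proof}

\begin{theorem}\label{thm:c4}
\IS{} has no polynomial kernel on $C_4$-free graphs, unless \collapse.
\end{theorem}
\begin{proof}
Take $t$ instances of \textsc{Clique} with the same solution size $\ell\ge2$, and let $G_0$ be the disjoint union of their graphs, with vertex set $[N]$.
We encode whether $G_0$ has a clique of size $\ell$.
For $a\in[\ell]$, create a clique $A_a$ that is a copy of $[N]$.
For $a<b$, create a clique $E_{ab}$ of all ordered pairs $(u,v)$ with $uv\in E(G_0)$.
For each $e\in\{a,b\}$, add four new copies $B_1,\dots,B_4$ of $[N]$, and link the cliques
\[
A_e,\ B_1,\ B_2,\ E_{ab},\ B_3,\ B_4
\]
cyclically.
On this cycle, $(u,v)$ has value $u$ if $e=a$, and value $v$ if $e=b$.
The transversals of these $\ell+9\binom{\ell}{2}$ cliques correspond to the ordered $\ell$-cliques of $G_0$.

An induced $C_4$ has at most two vertices in any clique, and these are consecutive.
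If it met three or four of our cliques, the links would form a cycle of length three or four, but there is none.
If it met two, their link would contain two vertices on one side with incomparable neighborhoods on the other, which is impossible.
Thus the graph is $C_4$-free, and Theorem~\ref{thm:compose} applies.
\end{proof}

\section{A polynomial kernel for $\Lambda_r$-free graphs}

The kernel finds a complete multipartite set with many parts and deletes the smallest part.
When all parts are single vertices, the following rule is Lemma~2 of~\cite{dms}.

\begin{lemma}\label{lem:delete}
Let $X\subseteq V(G)$ induce a complete multipartite graph with parts $X_1,\dots,X_m$, where $|X_1|\ge\dots\ge|X_m|$ and $m\ge(k-1)q+2$.
Suppose that every vertex outside $X$ is complete to $X$ or has neighbors in at most $q$ parts.
Then $(G,k)$ and $(G-X_m,k)$ are equivalent.
\end{lemma}
\begin{proof}
Let $I$ be an independent set of size $k$ that meets $X_m$.
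Then $I\cap X\subseteq X_m$, and none of the at most $k-1$ vertices of $I\setminus X$ is complete to $X$.
Together they have neighbors in at most $(k-1)q$ parts, so they are anticomplete to some $X_j$ with $j<m$.
The set $(I\setminus X_m)\cup X_j$ is independent and has size at least $k$.
\end{proof}

\begin{theorem}\label{thm:lambda}
For every fixed $r\ge1$, \IS{} has a kernel with $\Oof(k^{r+2})$ vertices on $\Lambda_r$-free graphs.
\end{theorem}
\begin{proof}
Let $m_0=(k-1)(r+1)+2$ and suppose that $G$ has at least $k^{r+1}m_0$ vertices.
We show how to find a solution or delete a vertex. Repeating this gives the kernel.

Let $V_0=V(G)$.
For $i=1,\dots,r$, take a maximal independent set of $G[V_{i-1}]$.
We may assume that it has fewer than $k$ vertices.
As it dominates $V_{i-1}$ and $|V_{i-1}|\ge k^2$, one of its vertices $v_i$ has at least $|V_{i-1}|/(k-1)-1\ge|V_{i-1}|/k$ neighbors in $V_{i-1}$.
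Let $V_i$ be the set of these neighbors.

The clique $\{v_1,\dots,v_r\}$ is complete to $V_r$.
Hence $G[V_r]$ is $(K_2+K_1)$-free, which means that it is complete multipartite.
We may assume that each part has fewer than $k$ vertices. Since $|V_r|\ge km_0$, there are at least $m_0$ parts.
Extend $V_r$ greedily to a maximal set $X$ that induces a complete multipartite graph.

Suppose that some $u\notin X$ has neighbors in at least $r+2$ parts of $X$.
If $u$ had non-neighbors $a,b$ in different parts, then $u,a,b$ and neighbors of $u$ in $r$ other parts would induce $\Lambda_r$.
So $u$ is complete to all parts except possibly one, say $P$.
If $u$ had both a neighbor and a non-neighbor in $P$, then these three vertices and vertices from $r$ other parts would again induce $\Lambda_r$.
So $u$ is complete or anticomplete to $P$.
In both cases $X\cup\{u\}$ is complete multipartite, contradicting maximality.
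Thus Lemma~\ref{lem:delete} applies with $q=r+1$.
\end{proof}

\section{A polynomial kernel for dart-free graphs}

In this section, we first reduce a dart-free graph until it has few claw centers.
The following key lemma then takes care of the remaining vertices.

\begin{lemma}\label{lem:compress}
Let $G$ be a graph and let $T\subseteq V(G)$ contain all claw centers of $G$.
Suppose that there are at most $p$ different sets $N(x)\cap T$ with $x\notin T$.
Given $G$, $T$, and $k$, one can find in polynomial time an independent set of size $k$, or a set $U\subseteq V(G)$ with
\[
|U|\le|T|+\Oof(k^8p^4)\qquad\text{and}\qquad\alpha(G[U])=\alpha(G).
\]
\end{lemma}

Its proof is given in Sections~\ref{sec:traces} and~\ref{sec:segments}.
To control the claw centers, we use Olariu's theorem on paw-free graphs~\cite{olariu} in its complementary form:
\begin{quote}
An anticonnected $(P_3+K_1)$-free graph has independence number at most two or is a disjoint union of cliques.
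\end{quote}
Every independent set lies within one anticomponent, so a maximum independent set of a $(P_3+K_1)$-free graph can be found in polynomial time.
In a dart-free graph, every neighborhood is $(P_3+K_1)$-free.

\begin{lemma}\label{lem:friendly}
Let $G$ be dart-free and let $v$ be a claw center such that $G[N(v)]$ is not a disjoint union of cliques.
Then one can find in polynomial time a proper induced subgraph of $G$ with the same independence number.
\end{lemma}
\begin{proof}
Let $A$ be the vertex set of an anticomponent of $G[N(v)]$ that contains three independent vertices.
By Olariu's theorem, $G[A]$ is a disjoint union of at least three cliques. In particular, $A\ne N(v)$.
Let $Z$ be the set of vertices complete to $A$.
Then $v\in Z$ and $N(v)\subseteq A\cup Z$, and the component $C$ of $G[Z]$ that contains $v$ has at least two vertices.

We claim that $N(b)\subseteq A\cup Z$ for all $b\in C$.
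As $C$ is connected, it suffices to show this when $b$ has a neighbor $u\in C$ with $N(u)\subseteq A\cup Z$.
Let $w\in N(b)\setminus A$.
If $w$ is equal or adjacent to $u$, then $w\in Z$, so suppose otherwise.
For non-adjacent $a,a'\in A$, the path $a\,u\,a'$ is induced and lies in $N(b)$, so $w$ is adjacent to $a$ or $a'$.
Hence all non-neighbors of $w$ in $A$ lie in one clique of $G[A]$, and $w$ has neighbors $a_1,a_2$ in two different other cliques.
A non-neighbor of $w$ in $A$ would form an induced $P_3+K_1$ in $N(b)$ with the path $a_1\,w\,a_2$.
Thus $w\in Z$, as claimed.

So $C$ is complete to $A$ and has no other outside neighbors.
Since $C$ lies in the neighborhood of a vertex of $A$, we can compute a maximum independent set $M$ of $G[C]$.
An independent set of $G$ that meets $C$ avoids $A$, so its part in $C$ can be replaced by $M$.
We return $G-(C\setminus M)$, which is a proper subgraph because $C$ contains an edge.
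\end{proof}

\begin{theorem}\label{thm:dart}
\IS{} has a polynomial kernel on dart-free graphs.
\end{theorem}
\begin{proof}
Let $T$ be the set of claw centers of $G$. We recompute $T$ and start over whenever we delete vertices.
By Lemma~\ref{lem:friendly}, we may assume that $G[N(v)]$ is a disjoint union of cliques for each $v\in T$.
We may also assume that there are fewer than $k$ of these cliques, as otherwise we have a solution.
Thus each $v\in T$ lies in fewer than $k$ maximal cliques of $G$, and each edge at $v$ lies in exactly one.
Call a maximal clique \emph{special} if it meets $T$.

Suppose that a special clique contains a set $X$ of $k+1$ vertices of $T$.
If a vertex outside $X$ is adjacent to distinct $v,v'\in X$, then it lies in the unique maximal clique containing $vv'$, so it is complete to $X$.
By Lemma~\ref{lem:delete} with $q=1$, we can delete a vertex of $X$.

Once this rule no longer applies, each vertex of $T$ has at most $(k-1)^2$ neighbors in $T$.
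Hence we can greedily find a solution inside $T$, or else $|T|\le k^3$.
In the latter case there are at most $k^4$ special cliques.

Every $x\notin T$ lies in at most two special cliques.
Indeed, suppose that it lies in three, say $Q_1,Q_2,Q_3$, and choose $v_i\in Q_i\cap T$.
If $v_i$ and $v_j$ are equal or adjacent, then a maximal clique containing $x,v_i,v_j$ is equal to both $Q_i$ and $Q_j$.
So $v_1,v_2,v_3$ are distinct and independent, and $x$ is a claw center, a contradiction.

The set $N(x)\cap T$ is determined by the special cliques that contain $x$.
Therefore Lemma~\ref{lem:compress} applies with $p=(k^4+1)^2$, and $(G[U],k)$ is the desired kernel.
\end{proof}

\subsection{Traces on a maximum independent set}\label{sec:traces}

Let $G$, $T$, $p$, and $k$ be as in Lemma~\ref{lem:compress}.
The graph $G-T$ is claw-free, so we can compute a maximum independent set $I$ of $G-T$ in polynomial time~\cite{minty,sbihi}.
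We may assume that $|I|<k$.

Let $W=V(G)\setminus(T\cup I)$.
The \emph{trace} of $x\in W$ is $\tau(x):=N(x)\cap I$.
It is non-empty because $I$ is maximal, and it has at most two elements because $x$ is not a claw center.
Call $x$ \emph{free} if $|\tau(x)|=1$, and \emph{bound} if $|\tau(x)|=2$.
Since a bound vertex is not a claw center, we have the following.
\begin{equation}\label{eq:local}
\text{If $x$ is bound, then every neighbor of $x$ outside $I$ has a neighbor in $\tau(x)$.}\tag{$*$}
\end{equation}
The \emph{wing graph} has vertex set $I$, and its edges are the traces of the bound vertices.
A \emph{junction} is a vertex of degree at least three in the wing graph.

\begin{claim}\label{cl:color}
For each junction $s$, one can compute a $2$-coloring $c_s$ of the bound neighbors of $s$ such that any two of them with different traces are adjacent if and only if they have the same color.
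\end{claim}
\begin{proof}
For bound neighbors $x,y$ of $s$ with different traces, let $d(x,y)\in\mathbb Z_2$ be $0$ if they are adjacent and $1$ otherwise.
Take three such vertices $x,y,z$ with pairwise different traces.
They are not independent, as $s$ is not a claw center.
They do not form an induced path $x\,y\,z$, since then $y$ would be the center of a claw with leaves $x$, $z$, and the vertex of $\tau(y)\setminus\{s\}$.
Hence $d(x,y)+d(y,z)+d(x,z)=0$.

Fix bound neighbors $a,b$ of $s$ with different traces.
Set $c_s(x)=d(a,x)$ if $\tau(x)\ne\tau(a)$, and $c_s(x)=d(x,b)+d(a,b)$ otherwise.
We verify that $d(x,y)=c_s(x)+c_s(y)$ whenever $\tau(x)\neq\tau(y)$.
If neither vertex has trace $\tau(a)$, this is the identity for $a,x,y$.
So let $\tau(x)=\tau(a)$.
If $\tau(y)\ne\tau(b)$, add the identities for $x,b,y$ and for $a,b,y$.
If $\tau(y)=\tau(b)$, choose a bound neighbor $z$ of $s$ with a third trace.
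Then $d(x,y)=d(x,z)+d(z,y)$, and the two previous cases apply.
\end{proof}

Let $F$ be the graph on the free vertices in which two vertices are adjacent if they are adjacent in $G$ and have different traces.

\begin{claim}\label{cl:free}
A set of free vertices that is independent in $G$ and has pairwise different traces contains at most two vertices of each component of $F$.
\end{claim}
\begin{proof}
Let $D$ be a component of $F$. The statement is clear if at most two traces occur in $D$.
Otherwise, we show that any two vertices of $D$ with different traces are adjacent.

If $x\,y\,z$ is a path in $F$ with three different traces, then $x$ and $z$ are adjacent.
Indeed, otherwise they form a claw at $y$ together with the vertex of $\tau(y)$.
The component $D$ contains such a path, because it is connected and has at least three traces.
Extend the resulting triangle to a maximal set $D'\subseteq D$ in which any two vertices with different traces are adjacent.

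If $D'\ne D$, then some $u\in D\setminus D'$ has a neighbor $v\in D'$ in $F$.
By the above, $u$ is adjacent to every $w\in D'$ with $\tau(w)\notin\{\tau(u),\tau(v)\}$, and such a $w$ exists.
Using $w$ in place of $v$ shows that $u$ is also adjacent to all vertices of $D'$ with trace $\tau(v)$.
This contradicts the maximality of $D'$.
\end{proof}

\subsection{Marking representative segments}\label{sec:segments}

A sequence $(x_1,\dots,x_m)$ of vertices of $W$, where $m\ge1$, is a \emph{segment} if there are distinct $s_0,s_1,\ldots\in I$ such that
\begin{enumerate}
\item $\tau(x_i)=\{s_{i-1},s_i\}$ for $i<m$, and $\tau(x_m)$ is $\{s_{m-1},s_m\}$ or $\{s_{m-1}\}$;
\item $x_i$ and $x_{i+1}$ are non-adjacent for $i<m$; and
\item $s_i$ is not a junction whenever $i<m$ and $x_{i+1}$ is bound.
\end{enumerate}
The segment is \emph{open} if $x_m$ is free, and \emph{closed} otherwise.
Its \emph{shape} is $(\tau(x_1),\dots,\tau(x_m))$.
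The traces of its bound vertices form a path in the wing graph whose inner vertices have degree two.
Such a path is determined by its first two vertices and its length, so there are at most $2k^3$ shapes.

The \emph{signature} of $x\in W$ consists of $N(x)\cap T$ and, if $x$ is bound, the colors $c_s(x)$ for the junctions $s\in\tau(x)$.
The \emph{type} of a segment consists of its shape and the signatures of $x_1$ and $x_m$.
There are at most $N:=32k^3p^2$ types.
For a type $\theta$, let $Y_\theta$ be the set of last vertices of segments of type $\theta$.
Once the type is fixed, only consecutive vertices constrain each other.
Dynamic programming therefore computes $Y_\theta$, together with one segment of type $\theta$ ending in each of its vertices.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Call an open type $\theta$ \emph{rich} if $Y_\theta$ meets at least $k$ components of $F$, and \emph{poor} otherwise.
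We mark segments as follows.
\begin{itemize}
\item For each closed type that occurs, mark one segment.
\item For each rich type, mark $k$ segments that end in different components of $F$.
\item For each poor type $\theta$ and each component $D$ of $F$ meeting $Y_\theta$, mark one segment of type $\theta$ that ends in $D$.
\item For any two poor types and each component $D$ of $F$, mark two segments of these types whose last vertices lie in $D$ and are non-adjacent in $G$, if such segments exist.
\end{itemize}
Let $U$ consist of $T$, $I$, and all vertices of marked segments.
We marked $\Oof(N^2k)$ segments with at most $k$ vertices each, so $|U|\le|T|+\Oof(k^8p^4)$.

Let $J$ be a maximum independent set of $G$ for which $J_0:=J\cap W$ is as small as possible.
We construct an independent set of the same size in $U$.
Note that $|J_0|\le|I|<k$.

\paragraph{Cutting $J_0$ into segments.}
Let $B$ be the bipartite graph formed by the edges of $G$ between $J_0$ and $I$.
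Each $s\in I$ has at most two neighbors in $J$, since it is not a claw center.
Hence the components of $B$ are paths and cycles.

There is no cycle.
Its vertices in $I$ would have no neighbors in $J$ outside the cycle, so we could exchange its vertices in $J_0$ for them and decrease $|J_0|$.
No component is a path with both ends in $J_0$ either, as it would give an independent set of $G-T$ larger than $I$.
In particular, the vertices of $J_0$ have pairwise different traces.

Traverse each path of $B$ from an end in $I$, and cut it at every junction whose two neighbors on the path are bound.
This partitions $J_0$ into fewer than $k$ segments.

\paragraph{Choosing replacements.}
We replace each of these segments by a marked segment of the same type.
For closed segments we take any such segment.
For open segments we make sure that the new last vertices are pairwise non-adjacent, as follows.

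First consider the segments of poor type.
By Claim~\ref{cl:free}, at most two of them end in any component $D$ of $F$.
If there is one, we use a marked segment that ends in $D$.
If there are two, we use a marked pair whose last vertices lie in $D$ and are non-adjacent. Such a pair exists, as the two original segments witness.
Then consider the segments of rich type one at a time.
Fewer than $k$ components have been used so far, so we can choose a marked segment that ends in an unused component.
Free vertices with different traces in different components of $F$ are non-adjacent in $G$, so this achieves our goal.

Each $x\in J_0$ now has a replacement $x'\in U$ with the same trace. The replacements are therefore distinct, and the set
\[
J':=(J\setminus J_0)\cup\{x':x\in J_0\}\subseteq U
\]
has size $|J|$.

\paragraph{Checking independence.}
Let $x\in J_0$. Since $\tau(x')=\tau(x)$, the vertex $x'$ has no neighbor in $J\cap I$.

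Next consider $J\cap T$.
If $x$ is the first or last vertex of its segment, then $x'$ has the same signature as $x$, and hence no neighbor in $J\cap T$.
Otherwise, $x$ is bound and both vertices of $\tau(x)$ have two neighbors in $J_0$.
They then have no neighbor in $J\cap T$, and by~\eqref{eq:local} neither does $x'$.

Finally, let $z\in J_0\setminus\{x\}$.
Suppose that $\tau(x)$ and $\tau(z)$ are disjoint.
If $x$ or $z$ is bound, then $x'$ and $z'$ are non-adjacent by~\eqref{eq:local}.
If both are free, they are non-adjacent by our choice of the open segments.
Now suppose that the traces share a vertex $s$, so that $x\,s\,z$ is a subpath of $B$.
If $x$ and $z$ lie in one segment, then $x'$ and $z'$ are consecutive in its replacement and hence non-adjacent.
Otherwise, we have cut at $s$. Then $s$ is a junction, and $x$ and $z$ are bound end vertices of their segments.
As they are non-adjacent, Claim~\ref{cl:color} gives $c_s(x)\ne c_s(z)$.
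These colors are part of the signatures, so $c_s(x')\ne c_s(z')$, and $x'$ and $z'$ are non-adjacent.

Thus $J'$ is independent, and $\alpha(G[U])=\alpha(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $H$ is an induced subgraph of $\Lambda_r$, then every $H$-free graph is $\Lambda_r$-free.
Since our kernels only delete vertices, the positive cases follow from Theorems~\ref{thm:lambda} and~\ref{thm:dart}.

Now let $H\notin\Sc$ be neither the dart, nor the cricket, nor an induced subgraph of any $\Lambda_r$.
A composition that outputs $H'$-free graphs, for an induced subgraph $H'$ of $H$, also outputs $H$-free graphs.
By Lemma~\ref{lem:join}, we may therefore assume that all anticomponents of $H$ lie in $\Sc$.
If two of them have at least two vertices, then each contains a non-edge. In that case $H$ contains an induced $C_4$, and Theorem~\ref{thm:c4} applies.

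As $H$ is not complete, it remains to consider $H=K_r\vee A$, where $A\in\Sc$ is anticonnected and has at least two vertices.
We have $r\ge1$, because $H\notin\Sc$.
If $A$ contains an induced $P_4$, $2K_2$, or $4K_1$, then $H$ contains the gem, the butterfly, or $K_{1,4}$, respectively.
These cases are covered by Theorems~\ref{thm:gem}, \ref{thm:butterfly}, and~\ref{thm:ring}.

Otherwise, the forest $A$ consists of at most one star and some isolated vertices, and $\alpha(A)\le3$.
Being anticonnected, it has at least one isolated vertex. Hence $A$ is one of
\[
2K_1,\qquad K_2+K_1,\qquad 3K_1,\qquad K_2+2K_1,\qquad P_3+K_1.
\]
In the first two cases, $H$ would be an induced subgraph of $\Lambda_r$.
In the last three cases, $r=1$ would make $H$ the claw, the cricket, or the dart, all of which we have excluded.
So $r\ge2$ and $\alpha(A)=3$.
Then $H$ contains an induced $K_{1,1,3}$, and Theorem~\ref{thm:ring} completes the proof. \qed

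\end{document}
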